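\documentclass{amsart}

\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{step}{Step}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\F}{\mathcal F}
\newcommand{\TV}{d_{\mathrm{TV}}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\numberwithin{equation}{section}

\title[Correlation functions of generalized Kac polynomials]{An entropy threshold for the correlation functions of zeros of generalized Kac polynomials}
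\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Random polynomials, real zeros, correlation functions, Kac--Rice formula, entropy, absolute continuity}
\subjclass[2020]{30C15, 60G55, 28A80, 30B20}

\begin{document}

\begin{abstract}
Consider $P_n(z)=\sum_{j=0}^n\xi_jv_jz^j$, where the $\xi_j$ are real, nonconstant and i.i.d.\ with a finite moment of some positive order, and the weights are arbitrary subject to $|v_j|\asymp(1+j)^\tau$. The mixed correlation measures of the real and complex zeros in the unit disk converge to limits that depend on the coefficient law. We determine, for all orders and all such laws, where these limits have densities. Let $H_\xi\in(0,\infty]$ be the Shannon entropy of $\xi_0$. Where the product of the moduli of the zeros exceeds $e^{-H_\xi}$, the limit is absolutely continuous and its density is given by the Kac--Rice formula, even for discrete coefficients. Elsewhere it is singular, and we compute its local dimension. For $\tau\ge-1/2$, it follows that correlation functions of all orders exist if and only if $H_\xi=\infty$. The proof uses no self-similarity, transversality or arithmetic separation. Its main step shows that the randomness of a zero forces the tail of the series, evaluated at that zero, to fluctuate at every prescribed scale.
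\end{abstract}
\maketitle

\section{Introduction}
Can the zeros of a random polynomial have a density when its coefficients do not? Since the work of Kac \cite{Kac43}, the mean, the variance and the higher moments of the number of real zeros have been computed by integrating correlation functions. If the coefficients are discrete, there are no such functions at any finite degree, but they may appear as the degree tends to infinity. A count suggests when. If each coefficient has entropy $H_\xi$, the first $m$ coefficients take about $e^{mH_\xi}$ typical values, and they locate a zero $x\in(-1,1)$ to within about $|x|^m$. Thus $k$ real zeros can fill a set of positive volume only where $|x_1\cdots x_k|\ge e^{-H_\xi}$. We prove that this is the only obstruction.

We study
\begin{equation}\label{eq:poly}
P_n(z)=\sum_{j=0}^n\xi_jv_jz^j\qquad\text{and}\qquad f(z)=\sum_{j=0}^\infty\xi_jv_jz^j
\end{equation}
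under the following assumptions.

\begin{condition}\label{cond:xi}
The $\xi_j$ are i.i.d., real and not almost surely constant, and $\E|\xi_0|^{\varepsilon_0}<\infty$ for some $\varepsilon_0\in(0,1]$.
\end{condition}

\begin{condition}\label{cond:v}
The $v_j$ are real and do not depend on $n$, and
$C_1(1+j)^\tau\le|v_j|\le C_2(1+j)^\tau$ for some $\tau\in\R$ and $C_1,C_2>0$.
\end{condition}

\subsection{Background}
Near the unit circle, the zeros of these generalized Kac polynomials are well understood. For centered coefficients with a finite $(2+\varepsilon)$-moment and $\tau>-1/2$, their local correlations are asymptotically the Gaussian ones \cite{TV15,DNV18}. This universality underlies the central limit theorem of O.~Nguyen and Vu \cite{NV21}. It also underlies the recent theorem of N.~Nguyen \cite{N26} that the number of real zeros has variance of order $\log n$ with no assumption on the weights beyond two-sided bounds.

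In \cite{NV21,N26}, the zeros that stay away from the circle enter as an error term. Their distribution is not universal, and they contribute, for instance, to the constant in the formula $\frac2\pi\log n+C_\xi+o(1)$ of Do, H.~Nguyen and Vu \cite{DHNV15} for the expected number of real zeros. Formulas for their correlations require a continuous coefficient law. For the Gaussian series with $v_j\equiv1$, the correlation functions are Pfaffians \cite{MS13}. For coefficients with densities, integral formulas at finite degree are given in \cite{BD04,GKZ16}.

For general i.i.d.\ coefficients and $v_j\equiv1$, Michelen and Yakir \cite{MY25} proved that the nonzero zeros of $f$ are simple. For random signs, they showed in \cite{MY26} that the possible positions of a zero, given a long initial block of coefficients, approximate a scaled copy of the support of a Bernoulli convolution. Bernoulli convolutions are absolutely continuous for almost every supercritical parameter \cite{Sol95,Shm14,SS16}, but not for every one \cite{Erd39}. These results do not answer our question, for three reasons. The parameter here is the zero itself, whose law is the unknown. Several zeros lead to self-affine measures, for which \cite{RR24} gives the dimension and \cite{Sol22} the Fourier decay when the eigenvalues are real. Finally, irregular weights destroy the invariance on which that theory rests.

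\subsection{Main results}
Fix $k_1,k_2\ge0$ with $k=k_1+k_2\ge1$. Put $d_i=1$ for $i\le k_1$, $d_i=2$ for $k_1<i\le k$, and $d=\sum_id_i$. Let $V=\R^{k_1}\times\CC^{k_2}\cong\R^d$ and
\[
\Omega=\{z\in V:\ 0<|z_i|<1,\ \text{the $z_i$ are distinct},\ \Img z_i>0\text{ for }i>k_1\}.
\]
A \emph{zero vector} of a function is a point of $\Omega$ whose coordinates are all zeros of that function. The \emph{correlation measure} of $k_1$ real and $k_2$ complex zeros is
\[
\nu(A)=\nu^{(k_1,k_2)}(A)=\E\,\#\{\text{zero vectors of $f$ in }A\},\qquad A\subset\Omega.
\]
It is locally finite, and it is the vague limit of the correlation measures of $P_n$ (Section \ref{sec:red}), with the convention that the zero polynomial has no zero vectors.

Let $H_\xi=-\sum_x\PP(\xi_0=x)\log\PP(\xi_0=x)$ if the law of $\xi_0$ is purely atomic, and $H_\xi=\infty$ otherwise. For $z\in\Omega$, set
\[
\lambda_i(z)=\log\frac1{|z_i|},\qquad\chi(z)=\sum_{i=1}^kd_i\lambda_i(z).
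\]
Thus $e^{-\chi(z)}$ is the product of the moduli of the $z_i$ and of the conjugates of the nonreal ones.

\begin{theorem}[Entropy threshold]\label{thm:main}
Assume Conditions \ref{cond:xi} and \ref{cond:v}. For all $k_1,k_2$, the measure $\nu$ is absolutely continuous on $\{\chi<H_\xi\}$ and singular on $\{\chi\ge H_\xi\}$.
\end{theorem}

The density is given by the classical formula, although its usual hypotheses fail.

\begin{theorem}[Kac--Rice formula]\label{thm:KR}
Under the same conditions, the density $\rho$ of $\nu$ on $\{\chi<H_\xi\}$ is
\[
\rho(z)=\lim_{\delta\to0}\frac{1}{(2\delta)^{k_1}(\pi\delta^2)^{k_2}}\ \E\prod_{i=1}^k|f'(z_i)|^{d_i}\mathbf 1_{\{|f(z_i)|<\delta\}},
\]
with convergence in $L^1$ on compact subsets of $\{\chi<H_\xi\}$.
\end{theorem}

The size of the singular part can also be computed.

\begin{theorem}[Dimension]\label{thm:dim}
Assume in addition that $H_\xi<\infty$. For $\nu$-almost every $z$,
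\[
\lim_{r\to0}\frac{\log\nu(B(z,r))}{\log r}=\mathcal D(z):=\min_{t\ge0}\Bigl\{tH_\xi+\sum_{i=1}^kd_i\bigl(1-t\lambda_i(z)\bigr)_+\Bigr\}.
\]
\end{theorem}

Note that $\mathcal D(z)<d$ exactly when $\chi(z)>H_\xi$. Neither the threshold nor the dimension depends on the weights, and both depend on the coefficient law only through $H_\xi$.

\begin{corollary}\label{cor:all}
Assume Conditions \ref{cond:xi} and \ref{cond:v} with $\tau\ge-1/2$. All the measures $\nu^{(k_1,k_2)}$ are absolutely continuous if and only if $H_\xi=\infty$.
\end{corollary}

\begin{example}\label{ex:signs}
Let $v_j\equiv1$ and let the $\xi_j$ be uniform on $\{-1,1\}$. The real zeros have a limiting density on $(-1,1)$, but their pair correlation $\nu^{(2,0)}$ has a density only on $\{|x_1x_2|>1/2\}$. Its singular part is nonzero, and has local dimension $1+\log(2|x_1|)/\log(1/|x_2|)$ where $|x_1|\ge|x_2|$.
\end{example}

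\begin{remark}
We make no claim about the continuity or the positivity of $\rho$. When $v_j\equiv1$, the zeros of $P_n$ outside the unit disk are covered by the substitution $z\mapsto1/z$.
\end{remark}

\subsection{Strategy of the proof}
The main task is to prove absolute continuity.

\begin{step}[Reduction, Section \ref{sec:red}]
By conditioning, we replace the coefficients by bounded, separated digits that retain almost all the entropy. Disintegrations of this kind are used in \cite{SSS18}.
\end{step}

\begin{step}[Geometry, Section \ref{sec:geom}]
Given the first $m$ digits, a zero vector $Z$ is nearly an affine image of the tail of the series evaluated at $Z$. This is the linearization of \cite{MY26}. We deduce that $Z$ avoids algebraic hypersurfaces at most scales.
\end{step}

\begin{step}[Variance, Section \ref{sec:var}]
A block of digits has more entropy than its value at $Z$ can record at a given precision. Hochman \cite{Hoc14} uses a separation condition to find the excess entropy at \emph{some} finer scales, and self-similarity to pass to all scales. We instead keep the precision fixed and evaluate the block on a growing neighborhood of $Z$. The excess entropy appears at a positive proportion of the radii, and each such radius gives $Z$ a new chance to land where the block fluctuates at \emph{exactly} the prescribed scale. This is the main new argument.
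\end{step}

\begin{step}[Entropy, Section \ref{sec:ent}]
Adding the fluctuations of many blocks shows that the tail has nearly full entropy. Here we use two-point decompositions, as in Varj\'u \cite{Var19}, and the variance summation method of Kittle and Kogler \cite{KK25}.
\end{step}

\begin{step}[Smoothing, Sections \ref{sec:fourier} and \ref{sec:ac}]
A small set of reserved digits has Fourier decay, by a version of the Erd\H os--Kahane argument \cite{Erd40,Kah71,Sol22}. Following the idea of Shmerkin \cite{Shm14}, we convolve the two parts. The Gaussian regularizations of the law of $Z$ then converge in total variation.
\end{step}

The singular regime is treated in Section \ref{sec:sing}.

\subsection{Notation and conventions}
Products, powers, quotients and analytic functions act on $V$ coordinatewise, and $\det w=\prod_i|w_i|^{d_i}$. We write $\langle\cdot,\cdot\rangle$ for the real inner product of $V$, $\Pi_i$ for the projection onto its $i$th factor $V_i$, and $G$ for a standard Gaussian vector in $V$ independent of everything else. Integer parts are taken in each real coordinate, and $H(\cdot)$ is Shannon entropy. For a polynomial $Q$, $\|Q\|$ is the largest absolute value of a real coordinate of a coefficient. The constants $C,c>0$ may change from line to line. From Section \ref{sec:geom} on, they may depend on the labels and the chart introduced below.

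Many statements concern the law of a random sum $Y(z)$ \emph{at $z=Z$}. This means that the law is computed for deterministic $z$, and that $Z$ is substituted afterwards.

\section{Reduction to bounded digits}\label{sec:red}
We first justify the passage from $P_n$ to $f$, and then simplify the coefficients.

\begin{lemma}\label{lem:count}
For $r\in[1/2,1)$, there is a random variable $\mathcal N_r$ with finite moments of all orders that bounds the number of zeros in $\{|z|\le r\}$ of every nonzero $P_n$ and of every $f-w$ with $|w|\le1$.
\end{lemma}

\begin{proof}
Fix $r'\in(r,1)$ and $c_0>0$ with $\PP(|\xi_0|\ge c_0)>0$. Let $j_*$ be the first $j\ge1$ with $|\xi_j|\ge c_0$. A nonzero $P_n$ with $n<j_*$ has fewer than $j_*$ zeros. Any other function in the statement has maximum modulus at least $c_0|v_{j_*}|r^{j_*}$ on $\{|z|\le r\}$, and at most $S=1+\sum_j|\xi_jv_j|(r')^j$ on $\{|z|\le r'\}$. By Jensen's formula, after an automorphism of the larger disk, it has at most $C(j_*+\log S)$ zeros in the smaller one. Finally, $j_*$ is geometric and $\E S^{\varepsilon_0}<\infty$.
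\end{proof}

The next lemma is contained in \cite{MY25} when $v_j\equiv1$.

\begin{lemma}\label{lem:simple}
Almost surely, all zeros of $f$ in $\{0<|z|<1\}$ are simple.
\end{lemma}

\begin{proof}
Let $K$ be a compact annulus in the punctured disk, and let $E$ be the event that $f$ has a multiple zero in $K$. Replacing $\xi_j$ by an independent copy $\xi'$ turns $f$ into $f+a_jz^j$, where $|a_j|\le e^{o(j)}$ almost surely. Suppose that $a_j\ne0$ and that this function has a multiple zero $z\in K$. Then $f(z)=-a_jz^j$ is nonzero and exponentially small in $j$, while $f'(z)/f(z)=j/z$. For fixed $f\not\equiv0$, this is impossible for large $j$, because $|f'/f|\asymp|f|^{-1/p}$ near a zero of order $p$. Exchanging $\xi_j$ and $\xi'$, we obtain $\PP(E\cap\{\xi_j\ne\xi'\})\to0$. Approximation of $E$ by cylinder events shows that this limit equals $\PP(E)\PP(\xi_0\ne\xi')$.
\end{proof}

By Hurwitz's theorem and symmetry under conjugation, a simple real zero of $f$ is a limit of real zeros of $P_n$. Hence, for $\varphi\in C_c(\Omega)$, the sum of $\varphi$ over the zero vectors of $P_n$ converges almost surely to the corresponding sum for $f$. Lemma \ref{lem:count} and dominated convergence give the vague convergence stated in the introduction.

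\begin{lemma}[Labels]\label{lem:labels}
Let $0<h<H_\xi$. There are $B\ge1$, a positive probability vector $\pi=(\pi_1,\dots,\pi_q)$ with $q\ge2$, and labels $\omega_j$ such that the pairs $(\omega_j,\xi_j)$ are i.i.d.\ and the following hold.
\begin{enumerate}
\item The label $\omega_j$ colors $j$ gray, red or blue, with $\PP(\mathrm{red})>0$ and $\PP(\mathrm{blue})H(\pi)>h$.
\item If $j$ is gray, then $\omega_j$ determines $\xi_j$. Otherwise, given $\omega_j$, the variable $\xi_j$ has law $\pi$ on a $1/B$-separated set of $q$ points in $[-B,B]$.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to arrange that $j$ is non-gray with a probability $\alpha$ satisfying $\alpha H(\pi)>h$. We then color the non-gray indices red with small probability, and blue otherwise.

If $\xi_0$ is purely atomic, call $j$ non-gray when $\xi_j$ lies in a large finite set of atoms, and let $\pi$ be the conditional law on that set. As the set increases, $\alpha H(\pi)\to H_\xi$.

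Otherwise, let the atomless part $\mu$ of the law have mass $2\alpha$. Choose $q$ disjoint compact intervals of $\mu$-measure $\alpha/q$ each. With probability $\alpha$, the label lists one point from each interval, sampled from the normalized restriction of $\mu$, and $\xi_j$ is uniform on this list. With probability $1-\alpha$, the index is gray and $\xi_j$ is drawn from the rest of the law. Then $\alpha H(\pi)=\alpha\log q>h$ for large $q$.
\end{proof}

Fix $h<H_\xi$ and condition on the labels. By Hoeffding's inequality and the Borel--Cantelli lemma, we may assume the following.
\begin{itemize}
\item[(R)] For each finite word of colors, the proportion of $j\in J$ at which this word begins tends to its probability as $m\to\infty$, uniformly over integer intervals $J\subset[0,3m]$ with $|J|\ge m^{1/10}$.
\end{itemize}
Let $\eta_j=0$ for gray $j$ and $\eta_j=\xi_j$ otherwise. We call the $\eta_j$ \emph{digits}. Put $\F_m=\sigma(\eta_j:j<m)$, a finite $\sigma$-algebra, and write
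\begin{equation}\label{eq:tail}
f(z)=f_m(z)+v_mz^mW_m(z),\qquad W_m(z)=\sum_{j\ge0}\zeta^{(m)}_jz^j,\qquad\zeta_j^{(m)}=\frac{v_{m+j}}{v_m}\eta_{m+j}.
\end{equation}
Then $f_m$ is $\F_m$-measurable, $W_m$ is independent of $\F_m$, and $|\zeta^{(m)}_j|\le C(1+j/(m+1))^{|\tau|}$. The variable $\zeta_j^{(m)}$ carries the color of $m+j$.

\begin{definition}\label{def:string}
A \emph{$(B,h)$-string} of length $N$ is a sequence of independent variables $\zeta_0,\dots,\zeta_{N-1}$, each supported on a $1/B$-separated subset of $[-B,B]$, such that $\sum_{j\in J}H(\zeta_j)\ge h|J|$ for every interval $J\subset[0,N)$ with $|J|\ge\sqrt N$.
\end{definition}

After increasing $B$, property (R) shows that $(\zeta_j^{(m)})_{j<N}$ is a $(B,h)$-string for large $m$ and $m^{1/5}\le N\le m$. This remains true if its red entries are replaced by $0$.

\section{Geometry of a random zero}\label{sec:geom}
In this section, we follow one zero vector as the digits are revealed.

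\subsection{Charts}
A \emph{chart} consists of closed disks $D_1,\dots,D_k$ in the punctured unit disk, an integer $m_0$, and values of the digits $\eta_j$, $j<m_0$. We require that the disks have rational centers and radii, that the centers are real for $i\le k_1$, and that $U:=V\cap\prod_iD_i\subset\Omega$. We also require that there are $a_i\ne0$ such that every function
\[
F(z)=f_{m_0}(z)+\sum_{j\ge m_0}x_jv_jz^j,\qquad x_j\in[-B,B],
\]
has exactly one zero in each $D_i$ and satisfies $|F'/a_i-1|\le1/2$ there. That zero is real for $i\le k_1$.

There are countably many charts. By Lemma \ref{lem:simple} and Rouch\'e's theorem, almost surely every zero vector of $f$ lies in charts that agree with the digits of $f$ and have arbitrarily small $U$.

Fix a chart and condition on its digits. Let $Z$ and $Z_l$, $l\ge m_0$, be the zero vectors in $U$ of $f$ and $f_l$. Define
\[
r_l=-\frac{v_lZ_l^l}{f_l'(Z_l)},\qquad u_l=\frac{Z-Z_l}{r_l}.
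\]
The vectors $Z_l$ and $r_l$ are $\F_l$-measurable. Since $f_l(Z)=-v_lZ^lW_l(Z)$ and $f_l$ is uniformly bi-Lipschitz on each disk, $|Z-Z_l|\le Ce^{-cl}$. Therefore $Z^l/Z_l^l=1+O(e^{-cl})$, and expanding $f_l$ at $Z_l$ gives
\begin{equation}\label{eq:lin}
u_l=W_l(Z_l)+O(e^{-cl})=O(1).
\end{equation}
Moreover,
\begin{equation}\label{eq:radii}
|r_{l,i}|\asymp|v_l||Z_i|^l,\qquad ce^{-CL}\le|r_{l+L,i}/r_{l,i}|\le Ce^{-cL}\quad(L\ge0).
\end{equation}

\subsection{Avoiding hypersurfaces}

\begin{lemma}[Avoidance]\label{lem:avoid}
For every $\kappa\ge1$ and $\beta>0$, there are $p,c>0$ such that the following holds for all large $n$. Let $Q_l$, $m_0\le l\le n$, be $\F_l$-measurable real polynomials on $V$ of degree at most $\kappa$. Then
\[
\PP\bigl(\#\{l:Q_l\ne0\}\ge\beta n,\ \text{and }|Q_l(u_l)|\le p\|Q_l\|\text{ for all }l\bigr)\le e^{-cn}.
\]
\end{lemma}

\begin{proof}
Call $l$ \emph{usable} if it exceeds a large constant and $[l,l+L_0]$ contains $\kappa d$ consecutive non-gray indices. By (R), we can fix $L_0$ so that at most $\beta n/2$ indices $l\le n$ are not usable, for large $n$. We claim that there is $p_0>0$ such that, for usable $l$ and $\deg Q\le\kappa$,
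\begin{equation}\label{eq:onestep}
\PP\bigl(|Q(u_l)|\ge p_0\|Q\|\bigm|\F_l\bigr)\ge p_0.
\end{equation}
Condition on all digits outside the run, and select two values of each digit in it. With $z=Z_l$, the vector $W_l(z)$ takes each of the values
\begin{equation}\label{eq:cube}
w+\sum_{j=j_0}^{j_0+\kappa d-1}\epsilon_j\alpha_jz^j,\qquad\epsilon_j\in\{0,1\},
\end{equation}
with probability bounded below. Here $j_0\le L_0$, $|w|\le C$ and $|\alpha_j|\asymp1$. By compactness and \eqref{eq:lin}, it suffices to show that no polynomial $Q$ of degree $s\in[1,\kappa]$ vanishes at all the points \eqref{eq:cube}.

Split the run into $\kappa$ groups of $d$ consecutive indices. By the Vandermonde determinant, the vectors $\alpha_jz^j$ of each group form a basis of $V$. If $Q$ vanishes on \eqref{eq:cube}, then so does its $s$-fold difference along any vectors taken one from each of the first $s$ groups. This difference is $s!$ times the symmetric multilinear form of the leading part of $Q$. Hence that part is zero, a contradiction. This proves \eqref{eq:onestep}.

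Let $u_l'=(Z_{l+L}-Z_l)/r_l$. By \eqref{eq:lin} and \eqref{eq:radii}, we can fix $L$ so that $|Q(u_l)-Q(u_l')|\le p_0\|Q\|/3$ whenever $\deg Q\le\kappa$. A usable $l$ with $Q_l\ne0$ is a \emph{trial}, and it \emph{fails} if $|Q_l(u_l')|<2p_0\|Q_l\|/3$. Failure is $\F_{l+L}$-measurable and has probability at most $1-p_0$ given $\F_l$. Take $p=p_0/4$. On the event in the lemma, all trials fail, and some residue class modulo $L$ contains at least $\beta n/(2L)$ of them. Its probability is therefore at most $L(1-p_0)^{\beta n/(2L)}$.
\end{proof}

Apply the lemma to $Q_l(u)=\Real\bigl(u_i+(Z_{l,i}-w)/r_{l,i}\bigr)$ for $l\le c\log(1/r)$. Since $\|Q_l\|\ge1$ and $|Q_l(u_l)|\le|Z_i-w|/|r_{l,i}|$, we obtain $c_*>0$ such that
\begin{equation}\label{eq:frost}
\PP(|Z_i-w|\le r)\le Cr^{c_*},\qquad w\in\CC,\ r>0,\ 1\le i\le k.
\end{equation}

\section{Variance at every scale}\label{sec:var}
In Sections \ref{sec:var} and \ref{sec:ent}, $\zeta$ is any $(B',h')$-string of length $N$, where $B'$ and $h'>\max_U\chi$ are fixed. All estimates are uniform over such strings. Fix $\vartheta\in(0,1/2)$ with
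\begin{equation}\label{eq:theta}
(1-\vartheta)h'>\max_U\chi+\vartheta.
\end{equation}
For $\delta\in(0,\infty)^k$ and integers $n\le b\le N$, let
\[
X(z;\zeta)=\delta^{-1}\sum_{b-n\le j<b-\vartheta n}\zeta_jz^j.
\]
We say that $z$ \emph{fits} $(\delta,b)$ if $c_U\le\max_i|z_i|^b/\delta_i\le1$, where $c_U=\min_{z\in U}\min_i|z_i|$. A \emph{coupling} is an exchangeable pair $(\zeta,\zeta')$ of copies of this block of the string.

\begin{proposition}\label{prop:var}
There are $A,a>0$ with the following property. For every $\gamma\in(0,1)$, all large $N$, all $\gamma N\le n\le b\le N$ and all $\delta$, outside an event of probability at most $e^{-cn}$ the following holds at $z=Z$. If $z$ fits $(\delta,b)$, then there are $i\le k$ and a coupling such that $\Delta=X(z;\zeta)-X(z;\zeta')$ satisfies
\[
|\Delta|\le A,\qquad\E\Delta\Delta^\top\ge a\Pi_i-\gamma I.
\]
\end{proposition}

It is essential that $A$ and $a$ do not depend on $\gamma$. In the proof, only the mesh of a net and the meaning of ``large $N$'' depend on $\gamma$.

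\begin{proof}
For $x\in\{Z,Z_l\}$, consider the Taylor polynomial
\[
T_l^x(u;\zeta)=\sum_{s=0}^\kappa\frac{X^{(s)}(x;\zeta)}{s!}\,r_l^su^s,
\]
identified with its coefficient vector in $V^{\kappa+1}\cong\R^D$, $D=(\kappa+1)d$. Let $\Psi(l)=H(\fl{T_l^Z})$, where the entropy is taken over $\zeta$ with $Z$ and $r_l$ held fixed. Put $l_0=\lceil\varepsilon n\rceil$ and $l_1=\lceil C_3n\rceil$. We choose $\varepsilon$, $\kappa$ and $C_3$ in this order. In the first two parts of the proof, we assume that $Z$ fits $(\delta,b)$.

\textit{Large and small radii.} Suppose that two words first differ at the index $j$. The corresponding sums differ by $z^jg(z)$, where $g$ has coefficients bounded by $2B'$ and $|g(0)|\ge1/B'$. Such power series form a compact family not containing $0$. Hence there are $\kappa_0$ and $c>0$ with $\max_{s\le\kappa_0}|g^{(s)}|\ge c$ on $\bigcup_iD_i$ for all such $g$. By Leibniz's rule for $g=z^{-j}(z^jg)$, some derivative of $z^jg$ of order at most $\kappa_0$ has modulus at least $cN^{-\kappa_0}|Z_i|^j$ at $Z_i$. For the index $i$ that maximizes $|Z_i|^b/\delta_i$, we have $|Z_i|^j/\delta_i\ge ce^{c\vartheta n}$. Therefore, if $\kappa\ge\kappa_0$, the two vectors $T_l^Z$ differ by at least
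\[
cN^{-\kappa_0}e^{c\vartheta n-C\kappa_0l}.
\]
For small $\varepsilon$, it follows that $\fl{T_l^Z}$ determines the word when $l\le2l_0$. Thus
\begin{equation}\label{eq:Psi0}
\Psi(l)\ge(1-\vartheta)h'n-C,\qquad l_0\le l\le2l_0.
\end{equation}

On the complex disk of radius $2/N$ about $Z_i$, we have $|X_i|\le C|Z_i|^{-n}\le e^{Cn}$. By Cauchy's estimates, the $s$th Taylor coefficient of $u\mapsto X(x+r_lu)$ is at most $e^{Cn}(CNe^{-cl})^s$. We can therefore fix $\kappa\ge\kappa_0$ so that
\begin{equation}\label{eq:taylor}
X(x+r_lu;\zeta)=T_l^x(u;\zeta)+o(1)\qquad(N\to\infty),
\end{equation}
uniformly in $l\ge l_0$, in $\zeta$ and in bounded complex $u$. We can also fix $C_3\ge1$ so that all nonconstant coefficients are at most $1$ for $l\ge l_1$. The constant term lies in a box of volume $Ce^{\chi(Z)n}$, so
\begin{equation}\label{eq:Psi1}
\Psi(l)\le\chi(Z)n+C,\qquad l\ge l_1.
\end{equation}

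\textit{Many radii produce close pairs.} For a constant $L$, put $h_l=H(\fl{T_l^Z}\mid\fl{T_{l+L}^Z})$. By \eqref{eq:radii}, the value of $\fl{T^Z_{l+L}}$ confines $T_l^Z$ to a set of diameter $R_0=e^{CL}$. Hence $h_l\le C_4L$, with $C_4$ independent of $L$. On the other hand, \eqref{eq:theta}, \eqref{eq:Psi0} and \eqref{eq:Psi1} give
\[
\sum_{l=l_0}^{l_1}h_l\ge\sum_{l=l_0}^{l_1}\bigl(\Psi(l)-\Psi(l+L)\bigr)\ge\tfrac12\vartheta Ln.
\]
So $h_l\ge\vartheta L/(8C_3)$ for at least $\vartheta n/(4C_4)$ values of $l\in[l_0,l_1]$. Fix $L$ with $\vartheta L/(8C_3)\ge1+\log2+D\log3$.

For such an $l$, let $\zeta$ and $\zeta'$ be conditionally independent copies given $\fl{T^Z_{l+L}}$. The difference $T_l^Z(\cdot;\zeta)-T_l^Z(\cdot;\zeta')$ has norm at most $R_0$. Let $p_1$ be the probability that its nonconstant part has norm at least $1$. The constant terms of $T_l^Z$ and $T^Z_{l+L}$ agree, so
\[
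h_l=H\bigl(\fl{T_l^Z}\bigm|\fl{T^Z_{l+L}},\zeta'\bigr)\le\log2+D\log3+p_1D\log(2R_0+3).
\]
Thus $p_1\ge c$.

By \eqref{eq:taylor}, $T_l^{Z_l}(u)=T_l^Z(u-u_l)+o(1)$. A bounded translation of the variable changes the norm of a polynomial, and that of its nonconstant part, by bounded factors. This leads to the following definition, with a small constant $a_1>0$. We say that $l\in[l_0,l_1]$ has \emph{type $i$} if there is a coupling for which
\[
\Delta_l=T_l^{Z_l}(\cdot;\zeta)-T_l^{Z_l}(\cdot;\zeta')
\]
has the following property on an event $\mathcal E_l$ of probability at least $a_1$: its norm is at most $1/a_1$, and the nonconstant part of its $i$th component has norm at least $a_1$. Having type $i$ is an $\F_l$-measurable condition. We have shown that, if $Z$ fits $(\delta,b)$, then for some $i$ at least $\vartheta n/(4kC_4)$ indices have type $i$.

\textit{The zero sees one of these pairs.} Fix $i$ and a unit vector $e\in V$ with $e_i\ne0$. For $l$ of type $i$, choose such a coupling as a function of the first $l$ digits, and let
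\[
Q_l(u)=\E_{\zeta,\zeta'}\bigl[\langle e,\Delta_l(u)\rangle^2\mathbf 1_{\mathcal E_l}\bigr].
\]
Let $Q_l=0$ for all other $l$. Only the $i$th component of $\Delta_l(u)$ depends on the $i$th coordinate of $u$. Hence the real polynomial $\langle e,\Delta_l(\cdot)\rangle$ has norm at least $c|e_i|$ on $\mathcal E_l$. Integrating $Q_l$ over the unit ball gives $\|Q_l\|\ge c|e_i|^2$ for $l$ of type $i$.

Apply Lemma \ref{lem:avoid} for all $i$ and all such $e$ in a fixed finite net of the unit sphere. Outside an event of probability $e^{-cn}$, if $Z$ fits $(\delta,b)$, there is then an $i$ such that each $e$ in the net has an index $l$ of type $i$ with $Q_l(u_l)\ge a_2|e_i|^2$. Here $a_2>0$ does not depend on the net. By \eqref{eq:taylor}, the corresponding coupling has $\Delta=\Delta_l(u_l)+o(1)$, so $|\Delta|\le A$ on $\mathcal E_l$ for a constant $A$. Replace $\zeta'$ by $\zeta$ wherever $|\Delta|>A$. The result is again a coupling.

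Let $\mathcal C$ be the set of matrices $\E\Delta\Delta^\top$ of all couplings with $|\Delta|\le A$. It is compact and convex. If the net is fine enough, we have proved that every unit vector $e$ has some $\Sigma\in\mathcal C$ with
\[
\langle(\Sigma+\gamma I)e,e\rangle\ge a_2|e_i|^2.
\]
Choose $\Sigma_*\in\mathcal C$ maximizing the determinant of $\Sigma+\gamma I$. Differentiating along segments in $\mathcal C$ gives $\tr\bigl((\Sigma_*+\gamma I)^{-1}(\Sigma+\gamma I)\bigr)\le d$, and hence $\Sigma+\gamma I\le d(\Sigma_*+\gamma I)$, for every $\Sigma\in\mathcal C$. Therefore $\Sigma_*+\gamma I\ge(a_2/d)\Pi_i$.
\end{proof}

\section{The entropy of the tail}\label{sec:ent}
We keep the assumptions of Section \ref{sec:var} and set $Y(z)=\sum_{j<N}\zeta_jz^j$.

\begin{proposition}\label{prop:ent}
For every $\varepsilon\in(0,1)$, there is $c>0$ such that, for large $N$ and with probability at least $1-e^{-cN}$,
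\[
H\bigl(\fl{z^{-N}Y(z)}\bigr)\ge(1-3\varepsilon)\chi(z)N\qquad\text{at }z=Z.
\]
\end{proposition}

\begin{proof}
Write $\Phi(\delta)=H(\fl{\delta^{-1}Y(z)})$. We fix a large integer $M$, then a much larger integer $K$, and then a small $\gamma\le K^{-1/2}$. Put $R=K^{2/5}$. Consider the vectors $\delta$ whose coordinates are integer powers of $M$ in $[e^{-C_5N},e^{C_5N}]$, where $C_5$ is a large constant. There are $O(N^k)$ of them. With probability at least $1-e^{-cN}$, the conclusion of Proposition \ref{prop:var} holds at $z=Z$ for all the vectors $\delta/R$ and all $\gamma N\le n\le b\le N$. Fix such a $z$.

Suppose that $\delta_i\ge R|z_i|^N$ for all $i$, and that $\delta_i<|z_i|^{\varepsilon N}$ for some $i$. We claim that there is an $i$ for which
\begin{equation}\label{eq:drop}
\Phi(\delta)-\Phi(\delta^{(i)})\ge d_i\log M-C_6,
\end{equation}
where $\delta^{(i)}$ is obtained from $\delta$ by multiplying $\delta_i$ by $M$, and $C_6$ depends only on $d$.

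\textit{Summing variances.} Let $b$ be the least integer with $\max_iR|z_i|^b/\delta_i\le1$. Then $z$ fits $(\delta/R,b)$ and $\varepsilon N<b\le N$. Put $n_1=\fl{\varepsilon N}$ and $n_{t+1}=\fl{\vartheta n_t}$. The blocks $[b-n_t,b-\vartheta n_t)$, $t\le kK$, are disjoint, and $n_t\ge\gamma N$ if $\gamma$ is small. For at least $K$ of them, Proposition \ref{prop:var} gives the same $i$. Take their couplings to be independent, and exchange the two members of each according to a fair coin. Then $R\delta^{-1}Y(z)$ has the law of
\[
S+\frac12\sum_{t=1}^K\epsilon_t\Delta_t,
\]
where the $\epsilon_t$ are independent fair signs, independent of $(S,\Delta_1,\dots,\Delta_K)$. The $\Delta_t$ are independent and satisfy the bounds of Proposition \ref{prop:var}.

Let $\Gamma=\frac14\sum_t\Delta_t\Delta_t^\top$. By Chebyshev's inequality, $\|\Gamma-\E\Gamma\|\le K^{3/5}$ with probability $1-O(K^{-1/5})$. In that case,
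\[
\Gamma+R^2I\ge\tfrac14aK\,\Pi_i.
\]
Now condition on $S$ and the $\Delta_t$. For $|\varphi|\le1$, the function $x\mapsto\E\varphi(x+RG)$ has third derivatives $O(R^{-3})$. Replacing the signs by standard Gaussians one at a time, we find that $\frac12\sum_t\epsilon_t\Delta_t+RG$ is within $O(KR^{-3})=O(K^{-1/5})$ of $\mathcal N(0,\Gamma+R^2I)$ in total variation. Translation by $Ry$, $y\in V_i$, changes this Gaussian law by $O(R|y|/\sqrt K)$. Hence $\Xi=\delta^{-1}Y(z)+G$ satisfies
\begin{equation}\label{eq:inv}
\TV(\Xi,\Xi+y)\le C(1+|y|)K^{-1/10},\qquad y\in V_i.
\end{equation}

Let $w=\fl\Xi$, and let $\bar w$ be obtained by replacing $w_i$ with $\fl{w_i/M}$. Sum \eqref{eq:inv} over the integer points $y\in V_i$ with coordinates in $(-M,M)$. This shows that the law of $w$ is within $O_M(K^{-1/10})$ of a law that is uniform on each fiber of $w\mapsto\bar w$. The fibers have $M^{d_i}$ points, so $H(w)-H(\bar w)\ge d_i\log M-1$ for large $K$. The integer vectors $w-\fl{Y(z)/\delta}$ and $\bar w-\fl{Y(z)/\delta^{(i)}}$ have second moments, and therefore entropies, bounded in terms of $d$. This proves \eqref{eq:drop}.

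\textit{Iteration.} Take $M$ so large that $C_6+1\le\varepsilon\log M$. Start with the smallest powers $\delta_i$ of $M$ satisfying $\delta_i\ge R|z_i|^N$, and apply \eqref{eq:drop} until $\delta_i\ge|z_i|^{\varepsilon N}$ for all $i$. Each step lowers $\Phi$ by at least $1$, so there are $O(N)$ steps and $\delta$ stays in the allowed range. Each step also lowers $\Phi$ by at least $1-\varepsilon$ times the increase of $\log\det\delta$. Since $\Phi\ge0$, its initial value is at least $(1-\varepsilon)^2\chi(z)N-O(1)$. This value differs from $H(\fl{z^{-N}Y(z)})$ by $O(1)$.
\end{proof}

\begin{corollary}\label{cor:small}
Let $\varepsilon,\beta>0$. For large $N$, with probability at least $1-e^{-cN}$, the following holds at $z=Z$: every union of at most $e^{(\chi(z)-\varepsilon)N}$ unit lattice cubes contains $z^{-N}Y(z)$ with probability at most $\beta$.
\end{corollary}

\begin{proof}
The variable $\fl{z^{-N}Y(z)}$ takes at most $Ce^{\chi(z)N}$ values. A union violating the claim would make its entropy at most $(\chi(z)-\beta\varepsilon)N+C$.
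\end{proof}

\section{Fourier decay}\label{sec:fourier}
We now return to the variables $\zeta_j^{(m)}$ of \eqref{eq:tail} and use the red ones.

\begin{proposition}\label{prop:fourier}
There are $\varepsilon_1,c>0$ such that, for large $m$ and $m^{1/5}\le N\le m$, the following holds at $z=Z$ with probability at least $1-e^{-cN}$. The sum $Y_{\rm red}(z)$ of the red terms $\zeta_j^{(m)}z^j$ with $j<(1-\varepsilon_1)N$ satisfies
\begin{equation}\label{eq:decay}
\bigl|\E e^{2\pi\mathrm i\langle\theta,Y_{\rm red}(z)\rangle}\bigr|\le e^{-\varepsilon_1N}\qquad\text{whenever }e^{-\varepsilon_1N}\le|\theta z^N|\le e^{\varepsilon_1N}.
\end{equation}
\end{proposition}

\begin{proof}
Call $(z,\theta)\in U\times V$ \emph{bad} if it violates \eqref{eq:decay}. Put $y_j=\langle\theta,z^j\rangle$. For red $j<(1-\varepsilon_1)N$, let $\alpha_j$ be the difference of two distinct values of $\zeta_j^{(m)}$, so that $|\alpha_j|\asymp1$. Let $K_j$ be an integer nearest to $\alpha_jy_j$, and let $e_j=|\alpha_jy_j-K_j|$. The $j$th factor of the characteristic function has modulus at most $e^{-ce_j^2}$. Hence a bad pair satisfies
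\begin{equation}\label{eq:few}
\sum_je_j^2\le C\varepsilon_1N.
\end{equation}

List as $j_1>\dots>j_T$ all indices for which $J_t=\{j_t,\dots,j_t+2d-1\}$ consists of red indices in $[0,(1-\varepsilon_1)N)$, and put $g_t=j_t-j_{t+1}$. By (R), $j_1\ge(1-2\varepsilon_1)N$ and $j_T\le\varepsilon_1N$. The \emph{code} of a bad pair is the list of the vectors $(K_j)_{j\in J_t}$, $t\le T$.

\textit{Counting codes.} Let $\Lambda(z)$ be the set of the $d$ numbers $z_i,\bar z_i$. The sequence $y_j$ is a linear combination of the sequences $w^j$, $w\in\Lambda(z)$. So for two pairs $(z,\theta)$ and $(z',\theta')$, the difference $y_j-y_j'$ satisfies a linear recurrence of order $2d$ whose roots are bounded away from $0$ and $\infty$. Consequently,
\begin{equation}\label{eq:rec}
\max_{j\in J_{t+1}}|y_j-y_j'|\le C^{g_t}\max_{j\in J_t}|y_j-y_j'|.
\end{equation}
The first vector of a code has at most $e^{C\varepsilon_1N}$ values. By \eqref{eq:rec}, the $t$th vector leaves at most $C^{g_t}$ values for the next one.

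Given $\beta>0$, choose $g$ so that $\sum_{g_t>g}g_t\le\beta N$ for large $m$. This is possible by (R): at least a third of the positions $j$ in a gap longer than $g$ have no red run of length $2d$ beginning in $[j,j+g/2]$, and the probability of this pattern tends to $0$ as $g\to\infty$. Call $t$ \emph{regular} for a pair if $g_t\le g$ and $e_j\le\varrho$ on $J_t\cup J_{t+1}$. By \eqref{eq:rec}, we can choose $\varrho=\varrho(g)>0$ so that the $t$th vector determines the next one among the pairs for which $t$ is regular. By \eqref{eq:few}, if $\varepsilon_1$ is small, the irregular $t$ satisfy $\sum g_t\le2\beta N$. The number of codes is therefore at most
\[
e^{C\varepsilon_1N}C^{2\beta N}\sum_{s\le2\beta N}\binom Ns\le e^{\varepsilon'N},
\]
where $\varepsilon'>0$ can be made arbitrarily small by the choice of $\beta$ and $\varepsilon_1$.

\textit{A code locates a coordinate.} Let two bad pairs have the same code, so that $y_j-y_j'=O(1)$ on $J_T$. Choose $i$ with $|\theta_iz_i^N|\ge k^{-1/2}e^{-\varepsilon_1N}$. Then $|\theta_iz_i^{j_T}|\ge e^{cN}$, with $c$ depending only on $U$ when $\varepsilon_1$ is small. Apply to $y-y'$ on $J_T$ the difference operator of order $2d-1$ whose roots are the elements of $\Lambda(z')$ and of $\Lambda(z)\setminus\{z_i\}$. This gives
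\[
|\theta_iz_i^{j_T}|\prod_{w\in\Lambda(z')}|z_i-w|\prod_{w\in\Lambda(z)\setminus\{z_i\}}|z_i-w|\le C.
\]
The second product is bounded below on $U$. Thus $z_i$ lies within $e^{-c_1N}$ of $\Lambda(z')$, where $c_1>0$ depends only on $U$. Fix one $z'$ for each code. By \eqref{eq:frost}, the probability that $Z$ belongs to a bad pair is at most $Ce^{(\varepsilon'-c_*c_1)N}$. Take $\varepsilon'<c_*c_1$.
\end{proof}

\section{Absolute continuity and the Kac--Rice formula}\label{sec:ac}

\subsection{Smoothing}
Assume that $\max_U\chi<h$. With $N=\fl{\sqrt m}$, define
\[
s_m(z)=\sup_{\sigma,\sigma'}\TV\bigl(W_m(z)+\sigma z^NG,\ W_m(z)+\sigma'z^NG\bigr),
\]
where $\sigma,\sigma'\in V$ have coordinates with moduli in $[m^{-|\tau|-1},m^{|\tau|+1}]$.

\begin{proposition}\label{prop:smooth}
For all large $m$, $\E s_m(Z)\le2m^{-2}$.
\end{proposition}

\begin{proof}
We fix $\varepsilon>0$ much smaller than $\varepsilon_1$, and then a small $\beta>0$. Put $N_0=N$ and $N_{t+1}=\fl{\varepsilon N_t}$. Let $K$ be the number of $t$ with $N_t\ge m^{1/4}$. Then $K\asymp\log m$, with constants independent of $\beta$. For $t<K$, let $\mu_t$ be the law of the sum of the terms of $W_m(z)$ with $N-N_t\le j<N-N_{t+1}$. Let $\psi$ be the difference of the densities of $\sigma z^NG$ and $\sigma'z^NG$.

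We claim that, at $z=Z$ and with probability at least $1-e^{-cN_t}$, there is a decomposition into positive measures $\mu_t=\mu_t'+\mu_t''$ such that, for all $\sigma,\sigma'$,
\begin{equation}\label{eq:split}
\mu_t''(V)\le\beta,\qquad\|\mu_t'*\psi\|_1\le e^{-cN_t}.
\end{equation}

Write $n=N_t$, $n'=N_t-N_{t+1}\ge(1-\varepsilon)n$ and $m'=m+N-n$, and divide all vectors by $(v_{m'}/v_m)z^{N-n}$. The block becomes $\sum_{j<n'}\zeta_j^{(m')}z^j$. It is the sum of three independent terms: its blue part $Y_{\rm blue}$, the sum $Y_{\rm red}$ of Proposition \ref{prop:fourier} with parameters $(m',n)$, and a remainder. The remainder can be ignored, since convolution with a probability measure preserves \eqref{eq:split}. The Gaussian vectors now have the form $\sigma z^nG$ with $m^{-C}\le|\sigma_i|\le m^C$.

Partition $V$ according to the value of $\fl{z^{-n'}x}$. Let $\mu$ be the law of $Y_{\rm blue}$ restricted to the cells of probability at most $e^{-(\chi(z)-\varepsilon)n'}$. By Corollary \ref{cor:small}, the discarded mass is at most $\beta$. Let $\mathcal B=\{\theta:|\theta z^n|\le e^{\varepsilon n}\}$. Take a bounded function supported in the unit ball whose Fourier transform is nonnegative and at least $1$ on the unit ball. Rescaling it and applying Parseval's identity gives
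\begin{equation}\label{eq:L2}
\int_{\mathcal B}|\widehat\mu|^2\le C\vol(\mathcal B)\sup_x\mu\bigl(x+e^{-\varepsilon n}z^nB(0,1)\bigr)\le Ce^{(\chi(z)+d\varepsilon)n-(\chi(z)-\varepsilon)n'}\le e^{C_7\varepsilon n},
\end{equation}
where $C_7$ depends only on $U$.

Let $\mu_{\rm red}$ be the law of $Y_{\rm red}$. On $\mathcal B$ we have $|\widehat\mu_{\rm red}\widehat\psi|\le e^{-\varepsilon_1n}$. Indeed, this is \eqref{eq:decay} if $|\theta z^n|\ge e^{-\varepsilon_1n}$, and otherwise $|\widehat\psi(\theta)|\le m^Ce^{-2\varepsilon_1n}$. The integral of $|\widehat\psi|^2$ outside $\mathcal B$ is superexponentially small in $n$. By \eqref{eq:L2} and Plancherel's theorem, $\|\mu*\mu_{\rm red}*\psi\|_2\le e^{-\varepsilon_1n/2}$ if $C_7\varepsilon<\varepsilon_1$. The measure $\mu*\mu_{\rm red}$ is supported in a fixed ball, and the integral of $|\psi|$ outside the unit ball is superexponentially small. The Cauchy--Schwarz inequality now gives \eqref{eq:split}.

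Expand the convolution of the measures $\mu_t'+\mu_t''$, $t<K$, according to the first factor of the form $\mu_t'$. We obtain
\[
s_m(Z)\le Ke^{-cm^{1/4}}+\beta^K
\]
outside an event of probability $Ke^{-cm^{1/4}}$. It remains to choose $\beta$ so that $\beta^K\le m^{-2}$.
\end{proof}

\subsection{Proof of absolute continuity in Theorem \ref{thm:main}}
Consider a chart with $\max_U\chi<h$. Let $n_m=m+\fl{\sqrt m}$ and $\widetilde Z_m=Z+Z^{n_m}G$. Put $N=\fl{\sqrt m}$ and
\[
\sigma=Z_m^m/r_m=-f_m'(Z_m)/v_m,\qquad\sigma'=\sigma Z_m^{n_{m+1}-n_m}.
\]
We compare $\widetilde Z_m$ with
\begin{equation}\label{eq:model}
Z_m+r_m\bigl(W_m(Z_m)+\sigma Z_m^NG\bigr).
\end{equation}
Given all digits, both vectors are Gaussian. By \eqref{eq:lin}, after division by $Z_m^{n_m}$ their means differ by $O(e^{C\sqrt m-cm})$ and their covariances by $O(e^{-cm})$. Their total variation distance is therefore $O(e^{-cm})$. The same holds for $\widetilde Z_{m+1}$, with $\sigma'$ in place of $\sigma$. The same comparison of Gaussians gives $|s_m(Z_m)-s_m(Z)|\le Ce^{-cm}$.

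In \eqref{eq:model}, $W_m$ is independent of $\F_m$, while $Z_m$, $r_m$, $\sigma$ and $\sigma'$ are $\F_m$-measurable. Conditioning on $\F_m$ and using Proposition \ref{prop:smooth}, we get
\[
\TV(\widetilde Z_m,\widetilde Z_{m+1})\le\E s_m(Z_m)+Ce^{-cm}\le Cm^{-2}.
\]
The laws of the $\widetilde Z_m$ are absolutely continuous, and they converge in total variation. Since $\widetilde Z_m\to Z$, the law of $Z$ is absolutely continuous.

Now let $A\subset\{\chi<h\}$ be a Borel set of Lebesgue measure zero. For almost all labels, the zero vectors in $A$ are covered by countably many such charts, and $\PP(Z\in A)=0$ in each. Hence $\nu(A)=0$. Let $h\uparrow H_\xi$. \qed

\subsection{Proof of Theorem \ref{thm:KR}}
Let $K\subset\{\chi<H_\xi\}$ be compact, and let $\phi_\delta$ be the uniform probability density on $\{y\in V:\max_i|y_i|<\delta\}$. For invertible $w\in V$, put $\phi_\delta^w(x)=\det w\cdot\phi_\delta(wx)$. The quantity in the theorem is $\rho_\delta(x)=\E[\det f'(x)\,\phi_\delta(f(x))]$. Since the zeros are simple, almost surely
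\[
\int_K\Bigl|\det f'(x)\,\phi_\delta(f(x))-\sum_{z\in K,\ f(z)=0}\phi_\delta^{f'(z)}(x-z)\Bigr|\,dx\longrightarrow0\qquad(\delta\to0).
\]
By the area formula and Lemma \ref{lem:count}, the integral is at most $2\mathcal N_r^k$ for $\delta\le1$ and a suitable $r$. Its expectation therefore tends to $0$.

The map $w\mapsto\phi_1^w$ is continuous into $L^1(V)$. Given $\varepsilon>0$, there is thus a Borel map $w\mapsto[w]$ with countable range such that $\|\phi_\delta^w-\phi_\delta^{[w]}\|_1\le\varepsilon$ for all $w$ and $\delta$. The zero vectors $z\in K$ with $[f'(z)]=w$ have an intensity measure bounded by $\nu$. It has a density $\rho^w$, and $\sum_w\rho^w=\rho\mathbf 1_K$. Consequently,
\[
\limsup_{\delta\to0}\Bigl\|\rho_\delta-\sum_w\rho^w*\phi_\delta^w\Bigr\|_{L^1(K)}\le\varepsilon\nu(K).
\]
Each family $\phi_\delta^w$ is an approximate identity, so the sum tends to $\rho\mathbf 1_K$ in $L^1$. Let $\varepsilon\to0$. \qed

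\section{The singular case}\label{sec:sing}
In this section $H_\xi<\infty$. Fix $z^0\in\Omega$ and a small $\varepsilon>0$, and write $\lambda_i=\lambda_i(z^0)$. Let $\mathcal O$ be a relatively compact open neighborhood of $z^0$ on which $|\lambda_i(z)-\lambda_i|<\varepsilon/2$ for all $i$. The constants in the terms $O(\varepsilon)$ below depend only on $z^0$ and $H_\xi$.

\subsection{The upper bound}
Almost surely, for all large $m$, the word $(\xi_0,\dots,\xi_m)$ has probability at least $e^{-(H_\xi+\varepsilon)m}$. The nonzero polynomials $P_m$ given by such words have altogether at most $m^ke^{(H_\xi+\varepsilon)m}$ zero vectors. Let $E_m$ be the deterministic union of the boxes with these centers and with radii $e^{-(\lambda_i-\varepsilon)m}$, $i\le k$.

The zeros of $f$ are simple and $|\xi_j|\le e^{o(j)}$. Hence, almost surely, every zero vector of $f$ in $\mathcal O$ lies in $E_m$ for all large $m$. So $\nu|_{\mathcal O}$ is carried by the union of the sets $\bigcap_{m\ge m_1}E_m$. Cover $E_m$ by balls of radius $r$, with $m=\lceil t\log(1/r)\rceil$, and optimize over $0<t\le1/\min_i\lambda_i$. This shows that each of these sets has upper box dimension at most
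\begin{equation}\label{eq:upper}
\mathcal D(z^0)+O(\varepsilon).
\end{equation}

If $\chi(z^0)>H_\xi$, this is less than $d$ for small $\varepsilon$. Thus $\nu$ is singular on $\{\chi>H_\xi\}$. Since $\{\chi=H_\xi\}$ has Lebesgue measure zero, the proof of Theorem \ref{thm:main} is complete. \qed

\subsection{Proof of Theorem \ref{thm:dim}}
Take labels for $h=H_\xi-\varepsilon$ and a chart with $U\subset\mathcal O$. For nonempty $I\subset\{1,\dots,k\}$, let $\chi_I(z)=\sum_{i\in I}d_i\lambda_i(z)$, and let the subscript $I$ denote restriction to these coordinates. The disks $D_i$, $i\in I$, also define a chart.

\textit{Adding artificial digits.} Let $\zeta$ be a $(B,h)$-string and let $s=(\max_U\chi_I-h)_++\varepsilon$. Choose an integer $q'>e^s$. At the indices $j=\fl{l(\log q')/s}$, $l\ge0$, add to $\zeta_j$ an independent uniform element of $\{0,3B,\dots,3B(q'-1)\}$. For large $N$, the result is a $(B',h')$-string with $h'=h+s-\varepsilon/2>\max_U\chi_I$, so Corollary \ref{cor:small} applies to it. The added digits take at most $Ce^{sN}$ values. Hence there are constants
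\[
g_I=\min\{H_\xi,\chi_I(z^0)\}-O(\varepsilon)
\]
such that, with probability at least $1-e^{-cN}$, the following holds at $z=Z$ for the original string:
\begin{equation}\label{eq:light}
\text{any $e^{g_IN}$ unit lattice cubes contain $(z^{-N}Y(z))_I$ with probability at most $\varepsilon$.}
\end{equation}

\textit{Light blocks.} For large $t$, put $m=t^2$ and $N=2t+1$, and let $Y_t(z)=\sum_{j<N}\zeta_j^{(m)}z^j$. Since $|Z-Z_m|\le Ce^{-cm}$, \eqref{eq:light} at $z=Z$ implies \eqref{eq:light} at $z=Z_m$ after $g_I$ is lowered by $\varepsilon$. By the Borel--Cantelli lemma, it holds almost surely at $z=Z_m$ for all large $t$.

Call $t$ \emph{light} if, for every $I$, the realized value of $\fl{Z_m^{-N}Y_t(Z_m)}_I$ has conditional probability at most $e^{-g_IN}$ given $\F_m$. This event belongs to $\F_{(t+1)^2}$. By \eqref{eq:light}, its complement eventually has conditional probability at most $2^k\varepsilon$. Let $\mathcal G_{T_0}$ be the event that, for all $T\ge T_0$, at most $2^{k+1}\varepsilon T$ indices $t\le T$ are not light. The strong law for bounded martingale differences gives $\PP(\mathcal G_{T_0})\to1$ as $T_0\to\infty$.

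Fix a ball $B(w,r)$. Let $I_t=\{i:e^{-(\lambda_i+\varepsilon)(t+1)^2}\ge r\}$, and let $T\asymp\sqrt{\log(1/r)}$ be the last $t$ with $I_t\ne\emptyset$. By \eqref{eq:radii}, $|r_{m,i}Z_{m,i}^N|\ge r$ for $i\in I_t$ when $t$ is large. If $Z\in B(w,r)$, then \eqref{eq:lin} gives
\[
\bigl(Z_m^{-N}Y_t(Z_m)\bigr)_{I_t}=\Bigl(\frac{w-Z_m}{r_mZ_m^N}\Bigr)_{I_t}+O(1).
\]
Given $\F_m$, the probability that this relation holds and $t$ is light is at most $Ce^{-g_{I_t}(2t+1)}$. Multiply these bounds over the light indices, and sum over the possible sets of light indices. We obtain
\[
\PP\bigl(\mathcal G_{T_0},\ Z\in B(w,r)\bigr)\le C^T\exp\Bigl(-\sum_{t\le T}g_{I_t}(2t+1)+O(\varepsilon)T^2\Bigr).
\]
The sum, divided by $\log(1/r)$, is within $O(\varepsilon)+o(1)$ of
\[
\int_0^\infty\min\Bigl\{H_\xi,\sum_{i:\ x\lambda_i<1}d_i\lambda_i\Bigr\}\,dx=\mathcal D(z^0),
\]
where the equality holds because the inner sum is nonincreasing in $x$. The probability is thus at most $r^{\mathcal D(z^0)-O(\varepsilon)}$ for all small $r$, uniformly in $w$.

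It follows that the law of $Z$ vanishes on sets of Hausdorff dimension less than $\mathcal D(z^0)-O(\varepsilon)$. Summing over charts and averaging over labels, we see that $\nu|_{\mathcal O}$ does too. We now use two standard facts \cite[Chapter 10]{Fal97}. A measure that vanishes on all sets of Hausdorff dimension less than $s$ has lower local dimension at least $s$ almost everywhere. A measure carried by a countable union of sets of upper box dimension at most $s$ has upper local dimension at most $s$ almost everywhere. With \eqref{eq:upper}, they show that both local dimensions of $\nu$ are $\mathcal D(z^0)+O(\varepsilon)$ almost everywhere on $\mathcal O$. Since $\mathcal D$ is continuous and $z^0$ and $\varepsilon$ are arbitrary, the theorem follows. \qed

\subsection{Proof of Corollary \ref{cor:all}}
If $H_\xi=\infty$, apply Theorem \ref{thm:main}. For the converse, it suffices to prove that $\sum\log(1/|z|)=\infty$ almost surely, where the sum runs over the nonzero zeros of $f$. Indeed, some $\nu^{(k_1,k_2)}$ then charges $\{\chi>H_\xi\}$. By Jensen's formula, we need only show that the mean of $\log|f|$ over $\{|z|=r\}$ tends to $\infty$ in probability as $r\to1$.

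Let $1/2\le|z|<1$. The numbers $|v_jz^j|$ tend to $0$, and each is at least $c$ times the preceding one. For a large constant $M$, there are thus distinct indices $j_1,j_2,\dots$ with $cM^{-s}\le|v_{j_s}z^{j_s}|\le M^{-s}$. Given the labels and all other coefficients, the event $|f(z)|\le c'M^{-S}$ determines the non-gray coefficients among $\xi_{j_1},\dots,\xi_{j_S}$, if $c'$ is small. Averaging over the labels shows that this event has probability at most $e^{-cS}$. Hence $\E\log_+(1/|f(z)|)\le C$, uniformly in $z$.

The Kolmogorov--Rogozin inequality \cite{Rog61}, applied to the real or the imaginary part of $f(z)$, gives for $R\ge1$
\[
\PP(|f(z)|\le R)\le CR\Bigl(\sum_j\min\{1,|v_jz^j|^2\}\Bigr)^{-1/2}.
\]
This tends to $0$ as $|z|\to1$, because $\tau\ge-1/2$. So the circular mean of $\log_+|f|$ tends to $\infty$ in probability, while that of $\log_+(1/|f|)$ has bounded expectation. \qed

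\subsection{Verification of Example \ref{ex:signs}}
Here $H_\xi=\log2$. Every zero has modulus at least $1/2$, and only four sign sequences have a zero at $\pm1/2$. Theorems \ref{thm:main} and \ref{thm:dim} therefore give all the assertions except that the singular part is nonzero. The series
\[
1-x-x^2-x^3-x^4+\sum_{j\ge5}x^j=\frac{1-2x+2x^5}{1-x}
\]
is positive at $1/2$, negative at $3/5$ and positive at $4/5$. The same is true of every sign series that shares a sufficiently long initial block with it. With positive probability, $f$ thus has two positive zeros whose product is less than $12/25<1/2$. \qed

\end{document}
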